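\documentclass[reqno,12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{defi}{{\sf Definition}}[subsection]
\newtheorem{prop}{{\sf Proposition}}[subsection]
\newtheorem{theor}{{\sf Theorem}}[subsection]
\newtheorem{lemma}{{\sf Lemma}}[subsection]
\newtheorem{cor}{{\sf Corollary}}[subsection]
\newtheorem{exa}{{\sf Example}}[subsection]

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
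\newcommand{\ee}{\mathrm{e}}
\newcommand{\ket}[1]{|{#1}\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\begin{flushleft}
{\large\sffamily\bfseries Calibrated hypergraph states:\\
normal form, rigidity and the number of entanglement classes}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule height 1.5pt
\vskip.8cm

\noindent{\sc Abstract:}
Zucchini constructed calibrated hypergraph states for qudits over a Galois ring and left open whether they
produce entanglement classes beyond those of weighted hypergraph states. For every Galois ring, we determine
exactly which states the construction yields and classify almost all of them. Outside a doubly exponentially
small fraction of the $l$--qudit states, every SLOCC equivalence between calibrated states is implemented by
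a unique element of an explicit finite group of local unitaries. This group consists of monomial operators,
except over $\bbZ_{2^r}$ with $r\geq2$, where a square root of NOT also occurs. We deduce the asymptotically
exact number of SLOCC classes and of local unitary classes. For ordinary qubit hypergraph states both numbers
are $(1+o(1))\,2^{2^l-2l-1}$. For every other Galois ring, new classes appear as soon as $l\geq2$, and almost
all classes contain no weighted hypergraph state.

\vspace{2mm}\noindent
MSC: 05C65 81P40 05A16

\tableofcontents

\section{\sffamily Introduction}

Two multipartite pure states are equivalent under stochastic local operations and classical communication
(SLOCC) if an invertible product operator $g_0\otimes\cdots\otimes g_{l-1}$ maps one to the other. They are
local unitary (LU) equivalent if the $g_i$ can be chosen unitary. Hypergraph states form finite families,
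while these operators form continuous groups. This paper shows that for a typical hypergraph state only a
finite group matters.

\subsection{\sffamily Hypergraph states and their entanglement classes}

Qubit hypergraph states were introduced in refs.~\cite{Qu,Rossi} and their weighted qudit versions in
refs.~\cite{Steinhoff,Xiong}. Polynomial and more general phase functions were studied in
refs.~\cite{Appel,Zhang}. Ref.~\cite{Review} is a recent survey.

Three earlier works are closest to ours. G\"uhne {\it et al.}~\cite{Guehne} found the LU classes of up to
four qubits and proved that, under suitable genericity conditions, LU equivalence of qubit hypergraph states
reduces to local Pauli equivalence. Steinhoff {\it et al.}~\cite{Steinhoff} determined the SLOCC classes of
qudit states with one hyperedge and analysed three qutrits and three ququarts. Appel {\it et al.}~\cite{Appel}
considered all phase functions $\bbZ_m^l\to\bbZ_m$. They bounded the number of classes under local
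permutations and phases, and found the LU classes of two qutrits and of two ququarts. Local unitary
symmetries were examined in ref.~\cite{Lyons}.

Generic vectors of a large multi qudit Hilbert space are known to have no local symmetry at all
\cite{GKW,SWGK}. Those theorems discard a set of measure zero, so they do not apply to a finite family.
To our knowledge, the SLOCC classification of typical hypergraph states and the asymptotic number of their
SLOCC classes were not known even for qubits.

\subsection{\sffamily Review of the calibrated hypergraph state construction}

Let $\sR=\GR(p^r,d)$ be a Galois ring \cite{Wan}. It has $q=p^{rd}$ elements, prime subring
$\sP=\bbZ_{p^r}$ and a surjective $\sP$--linear trace $\tr:\sR\to\sP$. Its ideals are the $p^j\sR$, and
its units are the elements outside $p\sR$. Put $\omega=\exp(2\pi\ii/p^r)$.

An element $u$ of the cyclicity monoid $\sZ$ of ref.~\cite{Z2} selects one power $a^{u_a}$, $u_a\geq0$, of
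each $a\in\sR$, independently for different $a$. One writes $a^u=a^{u_a}$, with $a^0=1$. A calibrated
hypergraph $(H,\varrho)$ on $[l]=\{0,\ldots,l-1\}$ is a set $H$ of non empty subsets of $[l]$ together with
functions $\varrho_X:\sZ^X\to\sP$, $X\in H$. Its phase function and its state are
\begin{align}
\sigma_{(H,\varrho)}(x)&=\sum_{X\in H}\sum_{w\in\sZ^X}\varrho_X(w)\tr\Big(\prod_{i\in X}x_i^{w(i)}\Big),
\label{phase}\\
\ket{(H,\varrho)}&=q^{-l/2}\sum_{x\in\sR^l}\omega^{\sigma_{(H,\varrho)}(x)}\ket{x}.
\end{align}
Here $\ket{x}$ is the computational basis, written $F_l{}^+\ket{x}$ in ref.~\cite{Z2}. We denote by
$\Phi_l$ the set of all functions \eqref{phase}. A state is {\it weighted} if its phase function is
$\sum_X\alpha_X\tr(\prod_{i\in X}x_i)$ with $\alpha_X\in\sP$. It is {\it polynomial} if its phase function
is the trace of a polynomial with coefficients in $\sP$.

The main theorem of ref.~\cite{Z2} says that $(H,\varrho)\mapsto\ket{(H,\varrho)}$ is a morphism of the graded
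$\varOmega$ monads of ref.~\cite{Z1}. That paper also shows that the range of this map consists of locally
maximally entangleable stabilizer states, contains the weighted and polynomial states, and contains some
qutrit states which are not weighted. It does not determine the range in general. It expressly leaves open
both the entanglement classification and the existence of new classes.

\subsection{\sffamily The classification of calibrated hypergraph states}\label{sub:main}

For $a\in\sR$, define a function $\chi_a:\sR\to\{0,1\}$ and a $\sP$--submodule $I_a\subseteq\sR$ by
\begin{equation}
\chi_1=1,\quad I_1=\sP,\qquad \chi_a(x)=\delta_{x,a},\quad I_a=(a-1)\sP[a]\quad(a\neq1).
\end{equation}
For $x,y\in\sR^l$ put
\begin{equation}
\chi_y(x)=\prod_{i\in[l]}\chi_{y_i}(x_i),\qquad J_y=\tr(I_{y_0}\cdots I_{y_{l-1}}),
\end{equation}
where a product of submodules is the span of the products of their elements. Each $J_y$ is an ideal of $\sP$.
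Our first result identifies the range of the state map.

\begin{theor}\label{th:normal}
For $l\geq1$, $\Phi_l=\bigoplus_{y\in\sR^l}J_y\chi_y$. The number of calibrated $l$--qudit states, up to a
global phase, is
\begin{equation}
M_l=\prod_{y\neq(1,\ldots,1)}|J_y|.
\end{equation}
\end{theor}

In sect.~\ref{sec:sym} we exhibit a finite group $\Gamma_l$ of local unitaries, taken up to scalars, which
permutes these states. It is built from local phases and local permutations of the computational basis. When
$\sR=\bbZ_{2^r}$ with $r\geq2$, one further gate per qudit is needed. For qubits, $\Gamma_l$ is the local Pauli
group. The main result of the paper is that a typical state admits no other equivalence.

\begin{theor}\label{th:rigid}
For every Galois ring there is $c>0$ such that, for all large $l$, all but a fraction $\ee^{-c2^l}$ of the
calibrated $l$--qudit states $\ket{\psi}$ have the following properties.
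\begin{enumerate}
\item An invertible product operator maps $\ket{\psi}$ to a multiple of a calibrated state if and only if it
belongs to $\Gamma_l$ up to a scalar.
\item Distinct elements of $\Gamma_l$ map $\ket{\psi}$ to distinct states.
\end{enumerate}
\end{theor}

\noindent
For qubits and unitary operators, this is anticipated by the criterion of ref.~\cite{Guehne}. The theorem
allows all invertible operators and all Galois rings, and its exceptional set is small enough to permit an
enumeration.

\begin{theor}\label{th:count}
Let $N_l$ be the number of SLOCC classes, or the number of LU classes, of calibrated $l$--qudit states.
Then, for some $c>0$,
\begin{equation}\label{count}
N_l=\big(1+O(\ee^{-c2^l})\big)\,M_l/|\Gamma_l|,
\end{equation}
with $|\Gamma_l|$ given by \eqref{order}. If relabelling of the qudits is also allowed, the right hand side is
to be divided by $l!$.
\end{theor}

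\noindent
For example,
\begin{equation}
N_l\sim2^{2^l-2l-1}\ \ (\bbF_2),\qquad N_l\sim\frac{3^{3^l-1}}{54^l}\ \ (\bbF_3),\qquad
N_l\sim2^{(l+6)3^{l-1}-8l-2}\ \ (\bbZ_4).
\end{equation}
The question of ref.~\cite{Z2} about new classes has the following answer.

\begin{theor}\label{th:new}
Let $\sR\neq\bbF_2$. For every $l\geq2$, some calibrated state is not SLOCC equivalent to any weighted state.
The fraction of the SLOCC classes of calibrated states that contain a weighted state tends to $0$ as
$l\to\infty$. If $\sR$ is not a prime field, so does the fraction that contain a polynomial state.
\end{theor}

The idea behind theor.~\ref{th:rigid} is simplest for qubits. Suppose that $g_0\otimes h$ maps a random array
of signs to an array of signs, and that a row of $g_0$ has two non zero entries. That row combines the two
halves of the random array into an array with at least $3/2$ bits of entropy per entry. The combination must
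be mapped by $h$ to an array of signs, which holds one bit per entry. The operator $h$ has only $O(l)$
parameters, and a bound on zero patterns of polynomials shows that it can account for only $O(l^2)$ bits.
When $r\geq2$ the amplitudes are strongly dependent, and further arguments are required.

\subsection{\sffamily Plan of the paper}

Sect.~\ref{sec:range} proves theor.~\ref{th:normal} and sect.~\ref{sec:sym} constructs $\Gamma_l$.
Sect.~\ref{sec:rigid} proves theors.~\ref{th:rigid} and \ref{th:count}. Sect.~\ref{sec:appl} evaluates
\eqref{count} in closed form for fields and for $\bbZ_{p^r}$, proves theor.~\ref{th:new} and treats the states
of ref.~\cite{Appel}. Two standard estimates are recalled in app.~\ref{app}. We do not optimize constants,
and we do not classify the exceptional states.

\vspace{3mm}\noindent{\sffamily Conventions.}
\begin{enumerate}
\item Vectors are identified with functions on $\sR^l$, and $\psi_\sigma=\omega^\sigma$. States are vectors
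up to non zero scalars.
\item $\mu_m$ is the group of complex $m$--th roots of unity, and $\mu=\mu_{p^r}$.
\item A matrix is monomial if each row and each column has exactly one non zero entry.
\item Asymptotic notation refers to $l\to\infty$ with $\sR$ fixed. $\Ent$ is Shannon entropy, and
logarithms without a subscript are natural.
\end{enumerate}

\section{\sffamily The range of the calibrated hypergraph state map}\label{sec:range}

In this section we derive the normal form. We then extract from it the size of $\Phi_l$ and some large
subgroups, which later serve as sources of independent random phases.

\subsection{\sffamily Normal form of the phase functions}\label{sub:normal}

Write $y\preceq x$ if $y_i\in\{1,x_i\}$ for all $i$. This is a partial order on $\sR^l$, and $\chi_y(x)=1$
exactly when $y\preceq x$. Hence the matrix $(\chi_y(x))_{x,y\in U}$ is unitriangular for every
$U\subseteq\sR^l$. In particular, every function on $\sR^l$ with values in an Abelian group has a unique
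expansion in the $\chi_y$.

\begin{proof}[Proof of theor.~\ref{th:normal}]
Let $V$ be the $\sP$--span of the functions $x\mapsto x^u$, $u\in\sZ$, of one variable. We have
\begin{equation}
x^u=\chi_1(x)+\sum_{a\neq1}(a^{u_a}-1)\chi_a(x).
\end{equation}
Taking $u=0$ and then $u$ with a single non zero component, we see that $V$ is spanned by $\chi_1$ and the
functions $(a^k-1)\chi_a$. Since $a^{k+1}-a^k=(a-1)a^k$, the elements $a^k-1$ span $I_a$ for $a\neq1$.
Thus $V=\bigoplus_aI_a\chi_a$.

An exponent function on a hyperedge can be extended by $0$ to $[l]$, and $[l]$ is itself an admissible
hyperedge. So $\Phi_l$ is the image under $\tr$ of the span of all products $\prod_iv_i(x_i)$ with
$v_i\in V$. This span is $\bigoplus_yI_{y_0}\cdots I_{y_{l-1}}\chi_y$. As the $\chi_y$ take only the values $0$
and $1$, its image is $\bigoplus_yJ_y\chi_y$. Two phase functions give the same state exactly when they differ
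by a constant, and the constants form the summand with $y=(1,\ldots,1)$.
\end{proof}

\begin{exa}\label{ex:field}
Galois fields. {\rm If $r=1$, then $I_{y_0}\cdots I_{y_{l-1}}$ is the subfield $K$ generated by the $y_i$, and
$J_y=[\sR:K]\,\bbF_p$. So for $p\nmid d$ every function $\sR^l\to\bbF_p$ is calibrated. For prime fields this
is already implicit in ref.~\cite{Z2}. For $p\mid d$, put $s=p^{d/p}$. Then $J_y=0$ exactly when
$y\in\bbF_s^l$. The remaining $\chi_y$ vanish on $\bbF_s^l$. Comparing dimensions, $\Phi_l$ is the space of all
functions vanishing on $\bbF_s^l$.}
\end{exa}

We split the ring as follows:
\begin{equation}
\sB=1+p\sR,\qquad\sA=\sR\setminus\sB,\qquad\sF=\sA\cup\{1\},\qquad Q=|\sF|=q-q/p^d+1.
\end{equation}
Note that $0\in\sA$ and $Q\geq2$. If $r=1$, then $\sB=\{1\}$. If $r\geq2$, then $|\sA|,|\sB|\geq2$.

\begin{cor}\label{cor:closure}
$\Phi_l$ is an additive group, invariant under permutations of the variables. If $\phi\in\Phi_k$ and
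$a\in\sF$, then $\phi\,\chi_a(x_k)\in\Phi_{k+1}$. If $\phi\in\Phi_{k+1}$ with $k\geq1$, then
$\phi(\cdot,0),\phi(\cdot,1)\in\Phi_k$.
\end{cor}

\begin{proof}
The first assertion is clear. For $a\in\sA$, the inverse of the unit $a-1$ is one of its powers. Hence
$1\in I_a$ for all $a\in\sF$, which gives the second. The third follows from $I_0=I_1=\sP$.
\end{proof}

\subsection{\sffamily Full configurations}

Put $e(1)=0$. For $a\neq1$, define $e(a)\leq r-1$ by $(a-1)\sR=p^{e(a)}\sR$. Then $e$ vanishes exactly on
$\sF$. For a tuple $y$ put $e(y)=\sum_ie(y_i)$. Fix $\theta\in\sA$ with $\sP[\theta]=\sR$. One can take
$\theta=0$ if $d=1$, and a root of a basic irreducible polynomial of degree $d$ otherwise.

\begin{defi}
A tuple over $\sR$ is full if at least one of its entries is $\theta$. We let $D$ be the set of full
$x\in\sR^{l-1}$ with $e(x)=r-1$.
\end{defi}

\noindent
Since $I_\theta=\sR$ and $\tr$ is surjective,
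\begin{equation}\label{full}
J_y\subseteq p^{e(y)}\sP,\quad\text{with equality if $y$ is full or $d=1$.}
\end{equation}

\begin{prop}\label{pr:size}
$|D|$ and $\log|\Phi_l|$ are both $\Theta(l^{r-1}Q^l)$. Moreover, with $n_+=\max(n,0)$,
\begin{equation}\label{size}
\sum_{x\in\sR^{l-1}}(r-e(x))_+=(1+o(1))|D|,\qquad\sum_{x\in\sR^{l-1}}(r-1-e(x))_+=o(|D|).
\end{equation}
\end{prop}

\begin{proof}
Let $0\leq j<r$. A tuple with $e(x)=j$ has at most $j$ entries outside $\sF$. Every tuple with $j$ entries
equal to $1+p$ and the rest in $\sF$ has $e(x)=j$. So there are $\Theta(l^jQ^l)$ such tuples, and only
$O(l^j(Q-1)^l)$ of them are not full. The assertions follow from this and \eqref{full}.
\end{proof}

Let $\bar x$ be obtained from $x$ by replacing each entry in $\sB$ by $1$. For $z\in\sF^k$, the indicator
function of $\{x\in\sR^k\,|\,\bar x=z\}$ is
\begin{equation}\label{indic}
\prod_{i:\,z_i\in\sA}\chi_{z_i}(x_i)\prod_{i:\,z_i=1}\Big(1-\sum_{a\in\sA}\chi_a(x_i)\Big).
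\end{equation}
It is an integer combination of functions $\chi_y$ with $y\in\sF^k$, and these $y$ are full if $z$ is.
Together with \eqref{full}, this proves the next statement.

\begin{prop}\label{pr:K}
For full $z\in\sF^l$, the function \eqref{indic} belongs to $\Phi_l$. Further, $\Phi_l$ contains the group $\sK$
of all functions $(a,x)\mapsto f(a,\bar x)$ on $\sR\times\sR^{l-1}$, where
$f:\sR\times\sF^{l-1}\to p^{r-1}\sP$ and $f(a,z)=0$ unless $z$ is full.
\end{prop}

\section{\sffamily Local symmetries of the calibrated family}\label{sec:sym}

In this section we describe three kinds of local unitaries which map every calibrated state to a calibrated
state: permutations, an exceptional gate and phases.

\subsection{\sffamily Local permutations}

Let $\Pi_k$ be the group of tuples $\pi=(\pi_0,\ldots,\pi_{k-1})$ of permutations of $\sR$, acting entrywise on
$\sR^k$, such that $\Phi_k\circ\pi=\Phi_k$. By cor.~\ref{cor:closure}, $\Pi_k$ is invariant under reordering
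of the entries. Deleting an entry from an element of $\Pi_{k+1}$ gives an element of $\Pi_k$, as one sees by
applying it to functions that do not depend on the corresponding variable. Hence the groups
\begin{equation}
\{\xi\,|\,(\xi,\id,\ldots,\id)\in\Pi_k\}\subseteq\{\xi\,|\,(\xi,\ldots,\xi)\in\Pi_k\}
\end{equation}
decrease with $k$. They are constant from some $k_0$ on. We denote their limits by $\sG\subseteq\sG'$.

\begin{prop}\label{pr:Pi}
For $l\geq k_0\,q!$ and an $l$--tuple $\pi$ of permutations, the following are equivalent:
(a) $\pi\in\Pi_l$; (b) every subtuple of length $k_0$ lies in $\Pi_{k_0}$; (c) all $\pi_i$ lie in one coset
$\sG\xi$ with $\xi\in\sG'$. In particular, $|\Pi_l|=[\sG':\sG]\,|\sG|^l$.
\end{prop}

\begin{proof}
Deleting entries shows that (a) implies (b). Assume (b). Some permutation $\xi$ occurs at least $k_0$ times in
$\pi$, so $\xi\in\sG'$. For every $i$ we also have $(\pi_i,\xi,\ldots,\xi)\in\Pi_{k_0}$. Dividing by
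$(\xi,\ldots,\xi)$ gives $\pi_i\xi^{-1}\in\sG$, which is (c). Under (c), $\pi$ is a product of
$(\xi,\ldots,\xi)$ and of elements of $\sG$ acting on single qudits, so (a) holds.
\end{proof}

The groups $\sG,\sG'$ are determined by a finite computation. Let $I(a,b)$ be the set of differences
$v(a)-v(b)$, $v\in V$, for $a\neq b$, and the set of values $v(a)$ for $a=b$. Extracting the coefficient of
$\chi_y$ shows that $\pi\in\Pi_k$ if and only if $\tr\prod_iI(\pi_iy_i,\pi_i1)\subseteq J_y$ for all $y$.
Suppose that $\sR$ has $n$ submodules over $\sP$. A product of more than $n^2$ pairs of submodules has two
equal partial products and can be shortened. So one may take $k_0=n^2+1$.

\subsection{\sffamily The exceptional gate}

Put $\sT=1+p^{r-1}\sR$. We call $\sR$ {\it exceptional} if $\sR=\bbZ_{2^r}$ with $r\geq2$. In that case
$\sT=\{1,t\}$ with $t=1+2^{r-1}$.

\begin{defi}
For an exceptional ring, $S$ is the one qudit unitary which multiplies $\ket1-\ket t$ by $\ii$ and fixes
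$\ket1+\ket t$ and all $\ket a$ with $a\notin\sT$.
\end{defi}

\noindent
On $\sT$, this is the square root of NOT familiar from local complementation of graph states \cite{VdN}.
It is not monomial.

\begin{prop}\label{pr:S}
Applied to any one qudit, $S$ permutes the vectors $\psi_\sigma$, $\sigma\in\Phi_l$.
\end{prop}

\begin{proof}
Consider qudit $0$. By \eqref{full}, $J_{(t,y)}$ is $2^{r-1}\sP$ for $y\in\sF^{l-1}$ and $0$ otherwise. Hence
$\sigma(t,x)-\sigma(1,x)=2^{r-1}\nu(\bar x)$ for a function $\nu$ with values in $\{0,1\}$. So $S$ multiplies
$\psi_\sigma(a,x)$ by $\ii^{\nu(\bar x)}$ for $a\in\sT$ and leaves the other amplitudes unchanged. This adds to
$\sigma(a,x)$ the function
\begin{equation}
2^{r-2}\Big(1-\sum_{b\notin\sT}\chi_b(a)\Big)\nu(\bar x).
\end{equation}
It lies in $\Phi_l$ by \eqref{full} and \eqref{indic}, since $e(b)\leq r-2$ for $b\notin\sT$. An injective map
of a finite set into itself is a permutation.
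\end{proof}

\subsection{\sffamily The local symmetry group}

For $\eta\in\{0,1\}^l$, put $S^\eta=\bigotimes_iS^{\eta_i}$. If $\sR$ is not exceptional, only $\eta=0$ is
allowed.

\begin{defi}
$\Gamma_l$ is the set of the operators
\begin{equation}\label{Gamma}
\psi\mapsto\omega^\lambda\cdot\big((S^\eta\psi)\circ\pi\big),\qquad
\lambda(x)=\sum_{i\in[l]}\sum_{a\neq1}c_{ia}\chi_a(x_i),
\end{equation}
with $\pi\in\Pi_l$ and $c_{ia}\in\tr I_a$, taken up to scalars.
\end{defi}

\noindent
These are product unitaries, and they permute the calibrated states. Different data $(\lambda,\pi,\eta)$
give non proportional operators, since $S^{\eta}(S^{\eta'})^{-1}$ is monomial only for $\eta=\eta'$. By
prop.~\ref{pr:Pi}, for large $l$,
\begin{equation}\label{order}
|\Gamma_l|=[\sG':\sG]\,\big(\varepsilon\kappa|\sG|\big)^l,\qquad\kappa=\prod_{a\neq1}|\tr I_a|,
\end{equation}
where $\varepsilon=2$ if $\sR$ is exceptional and $\varepsilon=1$ otherwise. We shall see in
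subsect.~\ref{sub:mono} that, for large $l$, $\Gamma_l$ contains every product operator which permutes the
calibrated states. In particular, it is then a group.

\section{\sffamily Rigidity of calibrated hypergraph states}\label{sec:rigid}

Throughout this section, $\sigma$ is uniformly distributed on $\Phi_l$, so that its state is uniformly
distributed on the calibrated states. An event is {\it negligible} if its probability is at most
$\ee^{-c2^l}$ for large $l$, with $c>0$ depending only on $\sR$. A union of $\ee^{O(l\log l)}$ such events is
negligible. A property holds {\it typically} if its failure is negligible.

An {\it equivalence of $\sigma$} is an invertible product operator $g=\bigotimes_ig_i$ such that
$g\psi_\sigma=\psi_\tau$ for some $\tau\in\Phi_l$. Both $g$ and $\tau$ may depend on $\sigma$ in any way.
Subsect.~\ref{sub:test} provides the tool that deals with this dependence.
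Subsects.~\ref{sub:block}--\ref{sub:mono} narrow down the form of $g$, and subsect.~\ref{sub:free} completes
the classification.

\subsection{\sffamily An entropy obstruction to local equivalence}\label{sub:test}

In the next proposition, $\sR$ can be any set of $q$ elements and $\mu$ any finite subset of $\bbC$.

\begin{prop}\label{pr:test}
Fix $\delta>0$. Let $D\subseteq\sR^{l-1}$, and let $\zeta_x$, $x\in D$, be independent random vectors, each
uniform on some subset of $\mu^\sR$. Let $C\subseteq\sR$, and let $\clT$ be a finite set of arrays
$C\times\sR^{l-1}\to\bbC$. Call a $C\times\sR$ complex matrix $\alpha$ rich if
\begin{equation}
\sum_{x\in D}\Ent(\alpha\zeta_x)\geq\log|\clT|+\delta|D|.
\end{equation}
Consider the event that there exist a rich $\alpha$, an array $\vartheta\in\clT$ and a product operator $h$ on
$l-1$ qudits with
\begin{equation}\label{match}
\alpha\zeta_x=\big((1\otimes h)\vartheta\big)(\cdot,x)\qquad\text{for all }x\in D.
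\end{equation}
Its probability is at most $\exp(O(l^2)-c|D|)$, where $c>0$ and the implied constant depend only on $q$,
$|\mu|$ and $\delta$.
\end{prop}

\begin{proof}
Fix $\vartheta$. For $x\in D$ and $\zeta\in\mu^\sR$, regard the components of
$\alpha\zeta-((1\otimes h)\vartheta)(\cdot,x)$ as polynomials in the entries of $\alpha$ and of the factors of
$h$. There are at most $q^l|\mu|^q$ such polynomials, of degree at most $l$, in at most $lq^2$ variables. By
theor.~\ref{th:zero} they have $\ee^{O(l^2)}$ zero patterns. A zero pattern determines the sequence of sets
\begin{equation}
L_x=\{\zeta\in\mu^\sR\,|\,\alpha\zeta=((1\otimes h)\vartheta)(\cdot,x)\},\qquad x\in D.
\end{equation}
Letting $\vartheta$ vary, we obtain a deterministic list of at most $|\clT|\,\ee^{O(l^2)}$ sequences. If
\eqref{match} holds, then $L_x$ is the level set of $\alpha$ in $\mu^\sR$ which contains $\zeta_x$.

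The level sets of $\alpha$ form a partition of $\mu^\sR$, and richness depends only on this partition. The
number of partitions is bounded, so we may fix one that comes from a rich $\alpha$. Let $\Lambda_x$ be its
cell containing $\zeta_x$. We must bound the probability that $(\Lambda_x)_{x\in D}$ is on the list.

We use the standard argument for the strong converse of source coding \cite{CT}. Let $\iota_x$ be minus the
logarithm of the probability of the observed cell $\Lambda_x$. The $\iota_x$ are independent, lie in
$[0,q\log|\mu|]$ and have means $\Ent(\alpha\zeta_x)$. By theor.~\ref{th:hoeff},
\begin{equation}
\sum_{x\in D}\iota_x\geq\log|\clT|+\delta|D|/2
\end{equation}
except with probability $\ee^{-c|D|}$. Each sequence satisfying this inequality has probability at most
$|\clT|^{-1}\ee^{-\delta|D|/2}$. Those on the list therefore have total probability at most
$\exp(O(l^2)-\delta|D|/2)$.
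\end{proof}

Richness will be checked by means of the following estimate.

\begin{prop}\label{pr:gap}
Let $m\geq2$, let $\epsilon_j$ be finitely many independent uniform elements of $\mu_m$, and let $u_j$ be fixed
complex vectors. If some $u_j$ is non zero, then $\Ent(\sum_j\epsilon_ju_j)\geq\log m$. If two are non zero,
then $\Ent(\sum_j\epsilon_ju_j)\geq(1+m^{-2})\log m$.
\end{prop}

\begin{proof}
Conditioning does not increase entropy, so we may discard all but one or two non zero terms. The first claim
is then clear. Every value of $\epsilon_1u_1+\epsilon_2u_2$ has probability at most $1/m$. Choose a real linear
functional which is injective on $\mu_mu_1$ and on $\mu_mu_2$. Its maximum on the sums is attained by just one
pair $(\epsilon_1,\epsilon_2)$, so some value has probability $m^{-2}$. The entropy is thus at least
$(1-m^{-2})\log m+m^{-2}\log m^2$.
\end{proof}

\subsection{\sffamily Block structure of the equivalences}\label{sub:block}

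The {\it blocks} of $\sR$ are the set $\sB$ and the singletons $\{a\}$, $a\in\sA$. For $x\in\sR^{l-1}$ we write
$\zeta_x=(\omega^{\sigma(a,x)})_{a\in\sR}$.

\begin{prop}\label{pr:block}
Typically, every equivalence $g$ of $\sigma$ has the following form. If $r=1$, all $g_i$ are monomial. If
$r\geq2$, then $g_i=g_i^\sA\oplus g_i^\sB$ on $\bbC^\sA\oplus\bbC^\sB$, with $g_i^\sA$ monomial.
\end{prop}

\begin{proof}
We first rule out too many cancellations within the block $\sB$. Call $\sigma$ {\it regular} if every non zero
linear functional $\beta$ on $\bbC^\sB$ satisfies $\beta(\zeta_x|_\sB)\neq0$ for at least $|D|/4$ points
$x\in D$.

\begin{lemma}\label{le:reg}
Typically, $\sigma$ is regular.
\end{lemma}

\begin{proof}
The condition on $\beta$ depends only on its zero set in $\mu^\sB$. There are boundedly many such sets, so we may
fix $\beta$. Condition on the coset of $\sigma$ modulo the group $\sK$ of prop.~\ref{pr:K}. For $x\in D$ we then
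have $\zeta_x(b)=\epsilon_{b,\bar x}\,\zeta^0_x(b)$, where $\zeta_x^0$ is fixed and the $\epsilon_{b,z}$ are
independent and uniform on $\mu_p$. Varying one $\epsilon_{b,\bar x}$ with $\beta_b\neq0$ shows that
$\beta(\zeta_x|_\sB)=0$ has probability at most $1/p\leq1/2$.

Let $d_z$ be the number of $x\in D$ with $\bar x=z$, and let $n_z$ count those among them with
$\beta(\zeta_x|_\sB)\neq0$. The $n_z$ are independent, $0\leq n_z\leq d_z$, and their sum has mean at least
$|D|/2$. A point $x\in D$ differs from $\bar x$ in at most $r-1$ places, so $d_z=O(l^{r-1})$. By
theor.~\ref{th:hoeff} and prop.~\ref{pr:size}, the probability that $\sum_zn_z<|D|/4$ is at most
\begin{equation}
\exp\big(-|D|/(8\max\nolimits_zd_z)\big)\leq\ee^{-cQ^l}.\qedhere
\end{equation}
\end{proof}

Let $\sL$ be the group generated by the functions $p^{r-1}\chi_y$ with $y\in\sF\times D$. By \eqref{full},
$\sL\subseteq\Phi_l$. As functions of their first argument, its elements are constant on each block. Adding one
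of them to $\sigma$ multiplies each $\zeta_x|_\sB$ by a scalar, so regularity depends only on the coset
$\sigma+\sL$. By the unitriangularity noted in subsect.~\ref{sub:normal}, restriction to $\sF\times D$ maps $\sL$
bijectively onto $(p^{r-1}\sP)^{\sF\times D}$.

Condition on a regular coset of $\sL$. Then, for $x\in D$,
\begin{equation}\label{fibre}
\zeta_x=\sum_{C'}\epsilon_{C',x}\,\zeta^0_x|_{C'},
\end{equation}
where $C'$ runs over the blocks, $\zeta^0_x$ is fixed, restrictions are extended by $0$, and all
$\epsilon_{C',x}$ are independent and uniform on $\mu_p$.

Fix a block $C$ and put $\clT=\{\psi_\tau|_{C\times\sR^{l-1}}\,|\,\tau\in\Phi_l\}$. For any $a$, the coefficient
of $\chi_x$ in $\tau(a,\cdot)$ lies in $p^{e(x)}\sP$. For $b\in\sB$, the coefficient of $\chi_x$ in
$\tau(b,\cdot)-\tau(1,\cdot)$ lies in $p^{e(x)+1}\sP$. So \eqref{size} gives
\begin{equation}\label{upper}
\log|\clT|\leq(1+o(1))|D|\log p.
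\end{equation}

Let $\alpha$ be a $C\times\sR$ matrix having non zero columns in two different blocks. One of these blocks is
a singleton, and its term in \eqref{fibre} is never annihilated by $\alpha$. By regularity, the term of the
other block survives for at least a quarter of the $x\in D$. Prop.~\ref{pr:gap} gives
\begin{equation}\label{lower}
\sum_{x\in D}\Ent(\alpha\zeta_x)\geq\Big(1+\frac1{4p^2}\Big)|D|\log p.
\end{equation}
By \eqref{upper} and \eqref{lower}, for large $l$ all such $\alpha$ are rich with $\delta=(\log p)/(8p^2)$.

If $g\psi_\sigma=\psi_\tau$, then \eqref{match} holds with $\alpha$ the rows of $g_0$ indexed by $C$, with
$\vartheta$ the restriction of $\psi_\tau$ and with $h=\bigotimes_{i\geq1}g_i^{-1}$. Apply
prop.~\ref{pr:test}, average over the regular cosets, and take the union over all blocks and all qudits.
With lemma~\ref{le:reg}, we find that typically the rows of each $g_i$ in any one block are supported on the
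columns of a single block.

Since $g_i$ is invertible, every column block occurs. The resulting map of blocks is therefore a bijection,
and it matches blocks of equal size. For $r=1$ all blocks are singletons. For $r\geq2$, $\sB$ is the only
block which is not a singleton.
\end{proof}

\subsection{\sffamily The block $1+p\sR$}

\begin{prop}\label{pr:B}
Typically, every equivalence of $\sigma$ is of the form $g'S^\eta$ with $g'$ a monomial product operator. If
$r\geq2$, the permutations underlying $g'$ preserve $\sA$.
\end{prop}

\begin{proof}
For $r=1$ this is prop.~\ref{pr:block}. Let $r\geq2$. The set
\begin{equation}
\sY=\{\zeta\in\mu^\sB\,|\,\zeta_b/\zeta_1\in\mu_{p^{r-e(b)}}\text{ for all }b\neq1\}
\end{equation}
is a group under entrywise multiplication. It contains $\mu_p^\sB$ and the constant vectors with value in
$\mu$. By \eqref{full}, $\psi_\tau(\cdot,x)|_\sB\in\sY$ for all $\tau\in\Phi_l$ and $x\in\sR^{l-1}$.

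\begin{lemma}\label{le:Y}
Let $W$ be an invertible matrix with $W\sY\subseteq\sY$. Then either $W$ is monomial, or $\sR$ is exceptional and
$WS^{-1}$ is monomial, where $S$ is restricted to $\bbC^\sB$.
\end{lemma}

\begin{proof}
By finiteness, $W\sY=\sY$. For $b\neq b'$, the character $\zeta\mapsto\zeta_b\overline{\zeta_{b'}}$ of $\sY$ is
non trivial. Hence $\sum_{\zeta\in\sY}\zeta\zeta^+$ is $|\sY|$ times the identity, and $W$ is unitary.

Restriction to $\mu_p^\sB$ shows that these characters are pairwise distinct, except possibly for the pairs
$(b,b')$ and $(b',b)$ when $p=2$. Those two agree on $\sY$ exactly when $\zeta_b/\zeta_{b'}=\pm1$ on $\sY$, that
is, when $b,b'\in\sT$. A row $\beta$ of $W$ satisfies
\begin{equation}
\sum_{b,b'\in\sB}\beta_b\overline{\beta_{b'}}\,\zeta_b\overline{\zeta_{b'}}=1\qquad(\zeta\in\sY).
\end{equation}
Characters are linearly independent. So two entries $\beta_b,\beta_{b'}$ can be non zero only if $p=2$,
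$b,b'\in\sT$ and $\mathrm{Re}\,(\beta_b\overline{\beta_{b'}})=0$. Three non zero vectors of the real plane cannot be
pairwise orthogonal, so every row has at most two non zero entries.

Suppose that $W$ is not monomial, and let its row $\beta$, of index $j$, have support $\{b,b'\}\subseteq\sT$.
Since $|\beta_b|<1$, column $b$ has a non zero entry in another row $j'$. Orthogonality forces row $j'$ to have
the same support. All other rows are orthogonal to these two and so vanish in columns $b,b'$. Applying the
previous paragraph to $W^{-1}=W^+$ gives $j,j'\in\sT$.

Put $u=\beta_b+\beta_{b'}$ and $u'=\beta_b-\beta_{b'}$, so that $u'\neq\pm u$. Let $\zeta=(1,\ldots,1)$, and let
$\zeta'$ differ from $\zeta$ only by a sign at $b'$. The entrywise quotient $W\zeta'/W\zeta$ belongs to $\sY$.
Its entry at $j$ is $u'/u$, and its entries outside $\{j,j'\}$ are $1$.

If $d\geq2$, then $|\sT|=2^d\geq4$. Comparing the entry at $j$ with one in $\sT\setminus\{j,j'\}$ gives
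$u'=\pm u$, a contradiction. So $\sR$ is exceptional and $\{b,b'\}=\{j,j'\}=\sT$. Moreover $u'/u\in\mu_4$.
For $r=2$ this holds because $\mu=\mu_4$. For $r\geq3$ it follows by comparing with the entry at $1+2^{r-2}$.
Hence $u'=\pm\ii u$.

The row $\beta S^{-1}$ thus takes the values $u$ and $\pm u$ on $\ket1+\ket t$ and $\ket1-\ket t$, so it has a
single non zero entry. The same applies to row $j'$. The other rows have a single non zero entry, located
outside $\sT$, and $S^{-1}$ does not change them.
\end{proof}

Let $g$ have the form given by prop.~\ref{pr:block}, with $g\psi_\sigma=\psi_\tau$. Restricting this identity to
$\sA^l$ shows that every product of non zero entries, one from each $g_i^\sA$, lies in $\mu$. We can therefore
rescale the $g_i$, without changing $g$, so that all non zero entries of all $g_i^\sA$ lie in $\mu$.
Restriction to $\sB\times\sA^{l-1}$ now gives
\begin{equation}\label{BY}
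g_0^\sB(\zeta_x|_\sB)\in\sY\qquad\text{for all }x\in\sA^{l-1}.
\end{equation}

For $b\in\sB$ and full $x\in\sA^{l-1}$, the function $p^{e(b)}\chi_{(b,x)}$ lies in $\Phi_l$. Also
$\chi_x(x')=\delta_{x,x'}$ on $\sA^{l-1}$. Hence the homomorphism which sends $\sigma$ to the family of vectors
$\zeta_x|_\sB$, indexed by the full $x\in\sA^{l-1}$, maps onto the corresponding power of $\sY$. These vectors
are thus independent and uniform on $\sY$. There are at least $2^{l-1}-1$ of them, so typically every element of
$\sY$ occurs. Then \eqref{BY} gives $g_0^\sB\sY\subseteq\sY$. The same holds for every qudit, and
lemma~\ref{le:Y} finishes the proof.
\end{proof}

\subsection{\sffamily Monomial equivalences}\label{sub:mono}

\begin{prop}\label{pr:mono}
Typically, every equivalence of $\sigma$ belongs to $\Gamma_l$ up to a scalar.
\end{prop}

\begin{proof}
Call an $l$--tuple $\pi$ of permutations {\it admissible} if, for every $i$, at least one of $\pi_i0,\pi_i1$
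lies in $\sA$. The permutations of prop.~\ref{pr:B} are admissible. For $r=1$ this holds because $|\sB|=1$, and
for $r\geq2$ because $0\in\sA$.

\begin{lemma}\label{le:rep}
Let $l\geq k_0\,q!$, let $\pi\notin\Pi_l$ be admissible and let $\lambda:\sR^l\to\sP$ be any function. The
probability that $\sigma\circ\pi+\lambda\in\Phi_l$ is at most $2^{-2^{l-k_0}}$.
\end{lemma}

\begin{proof}
Put $k=k_0$. By prop.~\ref{pr:Pi}, after relabelling the qudits, $\pi=(\pi',\pi'')$ with $\pi'$ of length $k$
and not in $\Pi_k$. Consider the homomorphism
\begin{equation}
\Xi(\sigma)=\big((\sigma\circ\pi)(\cdot,z)\bmod\Phi_k\big)_{z\in\{0,1\}^{l-k}}.
\end{equation}
By cor.~\ref{cor:closure}, the event in question prescribes the value of $\Xi(\sigma)$. So it suffices to show that
$\Xi$ takes at least $2^{2^{l-k}}$ values on $\Phi_l$.

For each $i\geq k$, choose $a\in\sA\cap\{\pi_i0,\pi_i1\}$. On $\{\pi_i0,\pi_i1\}$, the functions $\chi_a$ and
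$1-\chi_a$ are the two point indicators. By cor.~\ref{cor:closure}, multiplying an element of $\Phi_k$ by one of
them in each variable $x_i$, $i\geq k$, gives an element of $\Phi_l$. Taking sums, we can prescribe
$\sigma(\cdot,\pi''z)\in\Phi_k$ independently for all $z$. Choose $\phi\in\Phi_k$ with
$\phi\circ\pi'\notin\Phi_k$, and prescribe either $0$ or $\phi$ for each $z$. The resulting values of $\Xi$ are
distinct.
\end{proof}

Let $g=g'S^\eta$ be as in prop.~\ref{pr:B}, with $g\psi_\sigma=\psi_\tau$. Write
$S^\eta\psi_\sigma=\psi_{\sigma_\eta}$. For each fixed $\eta$, $\sigma_\eta$ is uniform on $\Phi_l$ by
prop.~\ref{pr:S}. We have $(g'\psi)(x)=\prod_iu_i(x_i)\,\psi(\pi x)$ for some functions $u_i$, and the product
takes values in $\mu$. It therefore equals $\omega^{\lambda(x)}$, where $\lambda$ is a sum of $\sP$--valued
functions of one variable. Thus $\tau=\sigma_\eta\circ\pi+\lambda$.

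There are $\ee^{O(l)}$ possible triples $(\eta,\pi,\lambda)$. By lemma~\ref{le:rep}, typically only triples
with $\pi\in\Pi_l$ occur. For these, $\lambda=\tau-\sigma_\eta\circ\pi\in\Phi_l$. By theor.~\ref{th:normal},
$\lambda$ then has the form \eqref{Gamma} up to a constant.
\end{proof}

For large $l$, some $\sigma$ satisfies the conclusions of props.~\ref{pr:block} and \ref{pr:mono}. Every
invertible product operator which permutes the calibrated states is, up to a scalar, an equivalence of this
$\sigma$. Hence $\Gamma_l$ is the group of all such operators, and its elements have the block form of
prop.~\ref{pr:block}. It is normalized by the permutations of the qudits.

\subsection{\sffamily Trivial stabilizers and the number of classes}\label{sub:free}

\begin{prop}\label{pr:free}
Typically, $\psi_\sigma$ is not an eigenvector of any non scalar operator $g\Sigma$, where $g\in\Gamma_l$ and
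$\Sigma$ is a permutation of the qudits.
\end{prop}

\begin{proof}
There are $\ee^{O(l\log l)}$ such operators, each with at most $q^l$ eigenvalues. So we may fix the operator and
its eigenvalue $\gamma\neq0$.

First let $\Sigma=1$. A non scalar diagonal operator has no eigenvector whose entries are all non zero. We may
therefore assume that $(g_0)_{ba}\neq0$ for some $a\neq b$. With $h=\bigotimes_{i\geq1}g_i$, the eigenvalue
equation gives
\begin{equation}\label{eigen}
\sum_{a'\in\sR}(g_0)_{ba'}\,\psi_\sigma(a',\cdot)=\gamma\,h^{-1}\psi_\sigma(b,\cdot).
\end{equation}
This determines $\sigma(a,\cdot)$ from the functions $\sigma(a',\cdot)$, $a'\neq a$. The elements of $\sK$
supported on $\{a\}\times\sR^{l-1}$ form a subgroup of order $p^{Q^{l-1}-(Q-1)^{l-1}}\geq2^{2^{l-1}-1}$. Each
of its cosets contains at most one solution, so the event is negligible.

Now let $\Sigma\neq1$. Put $U=\sR$ if $r=1$ and $U=\sA$ otherwise. On $U^l$ the operator acts as
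$(g\Sigma\psi)(x)=u(x)\psi(\varphi(x))$, with $\varphi$ a permutation of $U^l$. For some $i\neq j$, the entry
$\varphi(x)_i$ is a function of $x_j$. Hence $\varphi$ moves at least half of the points. All but a fraction
$o(1)$ of the points are full, so for large $l$ at least $|U|^l/3$ full points are moved.

Choosing greedily among these, we find a set $X$ with $\varphi(X)\cap X=\emptyset$ and $|X|\geq|U|^l/9$. The
eigenvalue equation determines $\sigma|_X$ from the values of $\sigma$ outside $X$. By prop.~\ref{pr:K}, every
$\sP$--valued function supported on $X$ lies in $\Phi_l$. The probability is therefore at most $2^{-|X|}$.
\end{proof}

\begin{proof}[Proof of theors.~\ref{th:rigid} and \ref{th:count}]
Call a state good if it satisfies the conclusions of props.~\ref{pr:mono} and \ref{pr:free}. The number $b_l$ of
the other calibrated states is at most $\ee^{-c2^l}M_l$. Good states have both properties of
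theor.~\ref{th:rigid}, which is thus proved.

The calibrated states SLOCC equivalent to a good state form its $\Gamma_l$ orbit, which has exactly $|\Gamma_l|$
elements. The same holds for LU equivalence, because $\Gamma_l$ consists of unitaries. Consequently,
\begin{equation}
(M_l-b_l)/|\Gamma_l|\leq N_l\leq M_l/|\Gamma_l|+b_l.
\end{equation}
Since $|\Gamma_l|=\ee^{O(l)}$, this is \eqref{count} with a smaller $c$. If relabelling is allowed, the class of a
good state has $l!\,|\Gamma_l|$ elements by prop.~\ref{pr:free}, and the same estimate applies.
\end{proof}

A good state is fixed by no invertible product operator other than the identity. In particular, its one qudit
marginals have full rank. By refs.~\cite[Theor.~6]{GKW} and \cite[Theor.~2]{SWGK}, a state with these properties
can be deterministically converted by LOCC into, or obtained from, another state with full rank marginals only
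if the two are LU equivalent. Almost all calibrated hypergraph states are therefore isolated in this sense.

\section{\sffamily Explicit formulae and applications}\label{sec:appl}

In this section we compute the constants in \eqref{count} for the most common rings. We then compare
calibrated states with three other families.

\subsection{\sffamily Galois fields and modular integer rings}

\begin{exa}
The field $\bbF_q$ with $p\nmid d$. {\rm By ex.~\ref{ex:field}, all functions are calibrated. So $\sG=\sG'$ is the
full symmetric group, $\kappa=p^{q-1}$ and
\begin{equation}
N_l\sim\frac{p^{q^l-1}}{(p^{q-1}\,q!)^l}.
\end{equation}
The cases $q=2,3$ were displayed in subsect.~\ref{sub:main}.}
\end{exa}

\begin{exa}
The field $\bbF_q$ with $p\mid d$. {\rm With $s=p^{d/p}$, ex.~\ref{ex:field} shows that $\sG=\sG'$ is the group of
permutations preserving $\bbF_s$ and that $\kappa=p^{q-s}$. Hence
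\begin{equation}
N_l\sim\frac{p^{q^l-s^l}}{(p^{q-s}\,s!\,(q-s)!)^l}.
\end{equation}}
\end{exa}

\begin{exa}
The ring $\bbZ_{p^r}$. {\rm By \eqref{full}, $\log_pM_l=\sum_{y\in\sR^l}(r-e(y))_+-r$. Here $\Phi_l$ is spanned by
products of elements of $\Phi_1$, so $\sG=\sG'=\Pi_1$.

Put $e^*(1)=r-1$ and $e^*(a)=e(a)$ for $a\neq1$. For $a\neq b$, the differences $\phi(a)-\phi(b)$, $\phi\in\Phi_1$,
fill the ideal $p^{\min(e^*(a),e^*(b))}\sP$, and these conditions characterize $\Phi_1$. The maximum of the
exponent over $b\neq a$ is $e^*(a)$. So $\Pi_1$ consists of the permutations preserving $e^*$. Further, for
$a\neq1$, $r-e(a)$ counts the $j\in\{1,\ldots,r\}$ with $a\not\equiv1\bmod p^j$. It follows that
\begin{equation}
|\sG|=p!\prod_{j=1}^{r-1}\big((p-1)p^j\big)!,\qquad\log_p\kappa=rp^r-\frac{p^r-1}{p-1}.
\end{equation}
For $\bbZ_4$ we get $\log_2M_l=2\cdot3^l+l\,3^{l-1}-2$ and $|\Gamma_l|=(2\cdot32\cdot4)^l=2^{8l}$.}
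\end{exa}

Over an exceptional ring, the LU class of a good state splits into exactly $2^l$ classes under local monomial
operators. So for these rings LU equivalence typically does not reduce to local permutations and phases.

\subsection{\sffamily Calibrated vs weighted and polynomial entanglement classes}

\begin{proof}[Proof of theor.~\ref{th:new}]
Up to local phases, a weighted two qudit state has the amplitude matrix $\omega^{\tr(\alpha x_0x_1)}$ with
$\alpha\in\sP$. Its rows are additive characters of $\sR$, and they are distinct for distinct $\alpha x_0$ because
the trace form is non singular. Its rank is thus $|\alpha\sR|$, a power of $p^d$.

If $p^d\geq3$, take $\sigma=\chi_\theta(x_0)\chi_\theta(x_1)$, whose amplitude matrix has rank $2$. Otherwise
$\sR$ is exceptional, and we take $\sigma=\chi_0(x_0)\chi_0(x_1)+\chi_2(x_0)\chi_2(x_1)$, which gives rank $3$.
In both cases $\sigma\in\Phi_l$ for every $l\geq2$, and the rank is not a power of $p^d$.

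A weighted state SLOCC equivalent to $\psi_\sigma$ would be the tensor product of a two qudit vector of that rank
and a vector of the other qudits. Setting $x_2=\cdots=x_{l-1}=0$ would then produce a weighted two qudit state
of that rank. This is impossible, which proves the first claim.

By theor.~\ref{th:count} and prop.~\ref{pr:size}, $\log N_l=\Theta(l^{r-1}Q^l)$. There are at most $p^{r2^l}$
weighted states, and $Q\geq3$ for $\sR\neq\bbF_2$. This proves the second claim.

For the third, let first $r\geq2$. A polynomial function $f$ has the Taylor expansion
$f(z+pu)=\sum_{|k|<r}f_k(z)p^{|k|}u^k$, where $k$ is a multi index. It is determined by the $f_k(z)$ at $p^{dl}$
representatives $z$ of the classes modulo $p$. So the logarithm of the number of polynomial states is
$O(l^{r-1}p^{dl})$. This is $o(\log N_l)$, since $Q>p^d$.

Let finally $r=1$ and $d\geq2$. A polynomial phase function is invariant under $x\mapsto(x_i^p)_i$. This map has
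$p^l$ fixed points and hence at most $(q^l+p^l)/2$ orbits. So there are at most $p^{(q^l+p^l)/2}$ polynomial
states, whereas $\log_pN_l\sim q^l$.
\end{proof}

\subsection{\sffamily Finite function encoding states}

The method also applies to the states $\sum_x\exp(2\pi\ii f(x)/m)\ket x$ of ref.~\cite{Appel}, where $m\geq2$ is any
integer and $f:\bbZ_m^l\to\bbZ_m$ is any function. These are permuted by the products of monomial matrices with
non zero entries in $\mu_m$. Up to scalars, such products form a group of order $(m^{m-1}m!)^l$.

\begin{prop}
For fixed $m$, the number of SLOCC classes and the number of LU classes of these states are both
\begin{equation}
\big(1+O(\ee^{-cm^l})\big)\,\frac{m^{m^l-1}}{(m^{m-1}\,m!)^l}
\end{equation}
for some $c>0$.
\end{prop}

\begin{proof}
Let $f$ be uniformly random. Apply prop.~\ref{pr:test} to the set $\bbZ_m$, with $\mu=\mu_m$, $D=\bbZ_m^{l-1}$, $C$ a
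singleton and $\clT$ the set of all arrays with entries in $\mu_m$. By prop.~\ref{pr:gap}, every row with two non zero
entries is rich with $\delta=m^{-2}\log m$. So, except with probability $\ee^{-cm^l}$, every equivalence to another
state of the family is monomial. Comparing amplitudes shows that it then lies in the above group.

For a non scalar element of that group, the eigenvalue equation either has no solution or, as in \eqref{eigen},
determines $m^{l-1}$ values of $f$ from the others. The stabilizer is therefore trivial, except with probability
$\ee^{-cm^l}$. The count follows as in subsect.~\ref{sub:free}.
\end{proof}

\appendix

\section{\sffamily Two standard estimates}\label{app}

\subsection{\sffamily Zero patterns and concentration}

The zero pattern of a sequence of polynomials at a point is the set of indices of those polynomials which
vanish there.

\begin{theor}[Heintz \cite{Heintz}; see also R\'onyai, Babai and Ganapathy \cite{RBG}]\label{th:zero}
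A sequence of $M$ polynomials of degree at most $k$ in $n$ variables over a field has at most $(1+Mk)^n$ zero
patterns.
\end{theor}

\begin{theor}[Hoeffding \cite{Hoeffding}]\label{th:hoeff}
Let $X_j$ be finitely many independent random variables with values in intervals of lengths $L_j$. For $s>0$, the
probability that $\sum_jX_j$ falls at least $s$ below its mean is at most $\exp(-2s^2/\sum_jL_j^2)$.
\end{theor}

\end{document}
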